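\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\SL{\mathrm{SL}}
\def\xx{\otimes}

\title{Tensor powers of tilting modules of $\SL_2$ and a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a non-trivial tilting module of $\SL_2$ in characteristic $p>2$. We give a short proof of Sheu's theorem that the number of indecomposable summands of $T^{\xx k}$ has order $k^{-\alpha_p}(\dim T)^k$, where $\alpha_p=1-\frac12\log_p\frac{p+1}{2}$. The proof rests on the observation that the number of summands of any tilting module equals the number of its Weyl factors whose dimension lies in a fixed Cantor set.
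\end{abstract}

\maketitle

\section{Introduction}

For a finite-dimensional representation $M$ of a group $G$, let $b(M)$ be the number of its indecomposable summands, counted with multiplicity, and put $b_k^{G,M}=b(M^{\xx k})$. By a theorem of Coulembier, Ostrik and Tubbenhauer \cite{COT}, the exponential growth rate of $b_k^{G,M}$ is $\dim M$. The next question is the size of $b_k^{G,M}/(\dim M)^k$.

Let $G=\SL_2(K)$, with $K$ algebraically closed of characteristic $p>0$, and let $V$ be its natural representation. In \cite{CEOT}, Coulembier, Etingof, Ostrik and Tubbenhauer used a Mahler equation and Tauberian theorems to prove that $b_k^{G,V}$ has order $k^{-\alpha_p}2^k$, where
\begin{equation}\label{alpha}
\alpha_p=1-\tfrac12\log_p\tfrac{p+1}{2}.
\end{equation}
An asymptotic formula for $b_k^{G,V}$, with a multiplicatively periodic factor, was obtained for $p=2$ in \cite{CEOT} and by Larsen \cite{La}, and for $p>2$ by Lahiri and Sheu \cite{LS}.

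In \cite{Sh}, Sheu extended the bounds of \cite{CEOT} to tilting modules in odd characteristic. That proof builds on \cite{La}. It computes the generating function for the multiplicity of each indecomposable in the powers of $V$ (see also Erdmann \cite{Er}), estimates its partial fraction expansion, and then applies the theorem of \cite{CEOT}. In this paper, we prove Sheu's theorem directly from the character formula for tilting modules.

\begin{thm}[Sheu]\label{main}
Suppose $p>2$, and let $T$ be a tilting module on which $G$ acts non-trivially. There are constants $C_T,D_T>0$ such that, for all large $k$,
\[
C_Tk^{-\alpha_p}(\dim T)^k<b_k^{G,T}<D_Tk^{-\alpha_p}(\dim T)^k .
\]
\end{thm}

The trivial action has to be excluded, as it is in the proof in \cite{Sh}, since it gives $b_k^{G,T}=(\dim T)^k$. We do not assume the case $T=V$, so we also reprove the bounds of \cite{CEOT} for odd $p$.

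Our method avoids computing the multiplicity of any indecomposable. Let $E$ be the set of non-negative integers whose base $p$ digits are all even. We show that every indecomposable tilting module has exactly one Weyl factor whose dimension lies in $E\cup(E+1)$. It is therefore enough to count such Weyl factors in $T^{\xx k}$, and Weyl multiplicities can be estimated as in characteristic zero. The relevant dimensions have order $\sqrt k$, and the corresponding multiplicities have order $k^{-1}(\dim T)^k$. The number of elements of $E$ of this size has order $k^{1-\alpha_p}$, which accounts for the exponent.

Section 2 fixes notation. In Section 3, we prove the formula for $b(M)$ and estimate its terms. In Section 4, we add up these terms to prove Theorem \ref{main}, and we note that the same estimates give an asymptotic formula for every non-trivial $T$.

\section{Notation}

From now on $p$ is odd. Write $\chi_M(t)$ for the formal character of $M$, and $T(n)$ for the indecomposable tilting module of highest weight $n\ge0$. We use two standard facts. First, every tilting module is a direct sum of modules $T(n)$, and tensor products of tilting modules are tilting \cite{Do}. Second, if $n=a_jp^j+\cdots+a_0$ is the base $p$ expansion of $n\ge 1$, with $a_j\ne0$, then by \cite[Proposition 5.4]{TW},
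\begin{equation}\label{char}
\chi_{T(n-1)}(t)=\sum_{m\in S(n)}\frac{t^m-t^{-m}}{t-t^{-1}},
\qquad S(n)=\{a_jp^j\pm a_{j-1}p^{j-1}\pm\cdots\pm a_0\}.
\end{equation}
Here $S(n)$ is a set, not a multiset. Its elements are positive and have the same parity.

For a tilting module $M$, define integers $d_m(M)$ by
\begin{equation}\label{defd}
(t-t^{-1})\chi_M(t)=\sum_{m\ge1}d_m(M)(t^m-t^{-m}),\qquad d_0(M)=0.
\end{equation}
They are non-negative by \eqref{char}; in fact, $d_m(M)$ is the number of $m$-dimensional factors in a Weyl filtration of $M$.

Let $E$ be as in the introduction, and let $q=(p+1)/2$ be the number of even digits. Then $2\le q<p$, and $E$ has exactly $q^j$ elements less than $p^j$. Implied constants depend only on $p$ and $T$.

\section{The formula for $b(M)$}

\subsection{Counting summands by Weyl factors}

\begin{prop}\label{count}
For every tilting module $M$,
\[
b(M)=\sum_{e\in E}\bigl(d_e(M)+d_{e+1}(M)\bigr).
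\]
\end{prop}

\begin{proof}
Let $\varepsilon$ be the indicator function of $E$, and put $w(m)=\varepsilon(m)+\varepsilon(m-1)$. The right side is $\sum_{m\ge1}w(m)d_m(M)$. Both sides are additive in $M$, so by \eqref{char} it suffices to prove
\begin{equation}\label{one}
\sum_{m\in S(n)}w(m)=1\qquad(n\ge1).
\end{equation}

Let $0<r<p$. Exactly one of the digits $r$ and $r-1$ is even, so $w(pm+r)=\varepsilon(m)$ for $m\ge0$. For $m\ge1$, writing $pm-r=p(m-1)+(p-r)$ then gives $w(pm-r)=\varepsilon(m-1)$. Also $\varepsilon(pm)=\varepsilon(m)$, and $\varepsilon(pm-1)=\varepsilon(m-1)$ because $p-1$ is even. Hence
\begin{equation}\label{rec}
w(pm)=w(m)=w(pm+r)+w(pm-r)\qquad(m\ge1).
\end{equation}

If $n<p$, then $S(n)=\{n\}$ and $w(n)=\varepsilon(0)=1$. Otherwise, write $n=pn'+r$ with $n'\ge1$ and $0\le r<p$. We obtain $S(n)$ from $S(n')$ by replacing each $m$ with $pm$ if $r=0$, and with the two numbers $pm\pm r$ if $r>0$. No number occurs twice, since the elements of $S(n')$ have the same parity. By \eqref{rec}, this replacement preserves the sum of $w$, so \eqref{one} follows by induction.
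\end{proof}

\begin{rem}
The set $E\cup(E+1)$ consists of the integer points of the Cantor set $\mathcal C$ of non-negative reals having a base $p$ expansion with only even digits. Its Hausdorff dimension is $\log_pq$, so $\alpha_p=1-\frac12\dim\mathcal C$. A link between $\alpha_p$ and the dimension of a fractal was suggested in \cite[Section 2]{CEOT}, where the sets $E$ and $\mathcal C$ for $p=3$ appear in a different example.

We do not know of an earlier statement of Proposition \ref{count}, but it is implicit in the product formula of \cite[Section 2]{LS}. That formula expresses $1+\sum_kb_k^{G,V}(z+z^{-1})^{-k-1}$ as
\[
\prod_{s\ge0}\frac{1-z^{(p+1)p^s}}{(1-z^{p^s})(1+z^{p^{s+1}})},
\]
and this product can be regrouped as $(1+z)\sum_{e\in E}z^e$.
\end{rem}

\subsection{The Weyl multiplicities of $T^{\xx k}$}

Let $T$ be a non-trivial tilting module. Write $\chi_T(t)/\dim T=\sum_jc_jt^j$, so that $c_j=c_{-j}\ge0$ and $\sum_jc_j=1$. Define $\sigma>0$ by $\sigma^2=\sum_jj^2c_j$. For $k\ge2$ and $m\ge0$, put
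\[
A_k(m)=k\,\frac{d_m(T^{\xx k})+d_{m+1}(T^{\xx k})}{(\dim T)^k},
\qquad
\Phi(y)=\sqrt{\frac8\pi}\,\frac{y}{\sigma^3}\,e^{-y^2/(2\sigma^2)}.
\]
The next lemma is a local limit theorem of a classical kind; compare Biane \cite{Bi} and Tate and Zelditch \cite{TZ}. We prove it by the usual Fourier argument.

\begin{lemma}\label{local}
With this notation,
\begin{itemize}
\item[(1)] $A_k(m)=O(\sqrt k/m)$ for $m\ge1$;
\item[(2)] $A_k(m)-\Phi(m/\sqrt k)\to0$ as $k\to\infty$, uniformly in $m\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(\theta)=\sum_jc_je^{ij\theta}=\sum_jc_j\cos j\theta$. Setting $t=e^{i\theta}$ in \eqref{defd} and taking Fourier coefficients gives
\begin{equation}\label{fourier}
\frac{d_m(T^{\xx k})}{(\dim T)^k}=\frac2\pi\int_0^\pi f(\theta)^k\sin\theta\,\sin m\theta\,d\theta .
\end{equation}
The module $T$ has a summand $T(n)$ with $n\ge1$, so $\gamma=2c_nc_{n-2}$ is positive by \eqref{char}. Now
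\[
1-f(\theta)^2=\sum_{j,l}c_jc_l\bigl(1-\cos(j-l)\theta\bigr)\ge\gamma(1-\cos2\theta)=2\gamma\sin^2\theta,
\]
so $|f(\theta)|\le e^{-\gamma\sin^2\theta}$. As $2\theta/\pi\le\sin\theta\le\theta$ on $[0,\pi/2]$, and $\sin(\pi-\theta)=\sin\theta$, it follows that
\begin{equation}\label{moments}
\int_0^\pi|f(\theta)|^k\sin^r\theta\,d\theta\le2\int_0^\infty\theta^re^{-4\gamma k\theta^2/\pi^2}\,d\theta=O(k^{-(r+1)/2})\qquad(r=0,2).
\end{equation}

(1) On $[0,\pi]$ we have $|\sin j\theta|\le|j|\sin\theta$, and so $|f'(\theta)|\le\sigma^2\sin\theta$. Integrate by parts in \eqref{fourier}. The boundary terms vanish, and \eqref{moments} gives
\[
\frac{d_m(T^{\xx k})}{(\dim T)^k}\le\frac{2}{\pi m}\int_0^\pi\bigl(|f(\theta)|^k+k\sigma^2|f(\theta)|^{k-1}\sin^2\theta\bigr)\,d\theta=O\Bigl(\frac1{m\sqrt k}\Bigr).
\]
Apply this to $m$ and $m+1$.

(2) Add \eqref{fourier} for $m$ and $m+1$. The factor $\sin m\theta+\sin(m+1)\theta$ has absolute value at most $2\cos(\theta/2)\le2\sin\theta$ on $[\pi/2,\pi]$. On $[0,\pi/2]$, it differs from $2\sin m\theta$ by at most $2\sin(\theta/2)\le2\sin\theta$. By \eqref{moments} with $r=2$, we get, uniformly in $m$,
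\begin{align*}
A_k(m)&=\frac{4k}{\pi}\int_0^{\pi/2}f(\theta)^k\sin\theta\,\sin m\theta\,d\theta+O(k^{-1/2})\\
&=\frac4\pi\int_0^\infty h_k(u)\sin\frac{um}{\sqrt k}\,du+O(k^{-1/2}),
\end{align*}
where $h_k(u)=f(u/\sqrt k)^k\sqrt k\sin(u/\sqrt k)$ for $u\le\pi\sqrt k/2$, and $h_k(u)=0$ otherwise. Since $f(\theta)=1-\sigma^2\theta^2/2+O(\theta^4)$, the functions $h_k$ tend pointwise to $h(u)=ue^{-\sigma^2u^2/2}$. They are dominated by $ue^{-4\gamma u^2/\pi^2}$, so $\int_0^\infty|h_k-h|\,du\to0$. The claim follows from the Gaussian integral $\frac4\pi\int_0^\infty h(u)\sin(uy)\,du=\Phi(y)$.
\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{count},
\begin{equation}\label{sum}
b_k^{G,T}=k^{-1}(\dim T)^k\sum_{e\in E}A_k(e).
\end{equation}
Let $k$ be large, and choose the integer $s$ with $p^{s-1}\le\sqrt k<p^s$. By \eqref{alpha}, we have $k^{1-\alpha_p}<q^s\le qk^{1-\alpha_p}$. It therefore suffices to bound the sum in \eqref{sum} above and below by positive constant multiples of $q^s$.

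\emph{Lower bound.} There are $q^{s+1}-q^s\ge q^s$ elements $e$ of $E$ in $[p^s,p^{s+1})$. Each satisfies $1\le e/\sqrt k\le p^2$, so Lemma \ref{local}(2) gives $A_k(e)\ge\frac12\min_{[1,p^2]}\Phi>0$. All other terms are non-negative.

\emph{Upper bound.} As $\Phi$ is bounded, Lemma \ref{local}(2) shows that the $q^s$ terms with $e<p^s$ are $O(1)$ each. For $j\ge0$, there are at most $q^{s+j+1}$ terms with $p^{s+j}\le e<p^{s+j+1}$, and each is $O(p^{-j})$ by Lemma \ref{local}(1). Since $q<p$, the total is
\[
O\Bigl(q^s+q^s\sum_{j\ge0}(q/p)^j\Bigr)=O(q^s).\qedhere
\]
\end{proof}

The same estimates give more than the theorem asks for. For $T=V$, the following statement is proved in \cite{LS}, with a smooth periodic factor and an error term. The extension to other tilting modules is announced there as future work.

\begin{cor}
For $T$ as in Theorem \ref{main}, there is a continuous function $\omega_T\colon(0,\infty)\to(0,\infty)$ with $\omega_T(p^2x)=\omega_T(x)$ and $b_k^{G,T}\sim\omega_T(k)\,k^{-\alpha_p}(\dim T)^k$.
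\end{cor}

\begin{proof}
Define the continuous function $\psi(x)=x^{\alpha_p-1}\sum_{e\in E}\Phi(e/\sqrt x)$ for $x>0$. For real $x\ge1$, the counts in the preceding proof give
\begin{equation}\label{real}
\psi(x)\ge\min_{[1,p^2]}\Phi>0,\qquad\sum_{e\in E}(1+e/\sqrt x)^{-1}=O(x^{1-\alpha_p}).
\end{equation}
Both $\Phi(y)$ and $\Phi'(y)$ are $O(1/(1+y))$ for $y\ge0$.

Compare $\sum_{e\in E}A_k(e)$ with $\sum_{e\in E}\Phi(e/\sqrt k)$, with $s$ as above. For $J\ge0$, the terms with $e\ge p^{s+J}$ contribute $O(q^s(q/p)^J)$ to either sum. For fixed $J$, the remaining $q^{s+J}$ terms differ in total by $o(q^s)$, by Lemma \ref{local}(2). Letting $k\to\infty$ and then $J\to\infty$, we obtain from \eqref{sum}
\[
b_k^{G,T}=\bigl(\psi(k)+o(1)\bigr)k^{-\alpha_p}(\dim T)^k.
\]

The elements of $E$ are the numbers $pe+r$, where $e\in E$ and $r$ is one of the $q$ even digits. Since $p^{2(1-\alpha_p)}=q$, the mean value theorem and \eqref{real} give, for $x\ge1$,
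\[
\psi(p^2x)=\frac{x^{\alpha_p-1}}{q}\sum_{e\in E}\sum_r\Phi\Bigl(\frac{e+r/p}{\sqrt x}\Bigr)=\psi(x)+O(x^{-1/2}).
\]
Hence $\psi(p^{2i}x)$ converges as $i\to\infty$, locally uniformly in $x>0$. The limit $\omega_T(x)$ is continuous, invariant under $x\mapsto p^2x$, and bounded away from $0$ by \eqref{real}. It satisfies $\omega_T(k)=\psi(k)+O(k^{-1/2})$, which completes the proof.
\end{proof}

\end{document}
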